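\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{A subquadratic bound for Brill's locus and the Foulkes--Howe map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $X$ be the Chow variety of hypersurfaces in $\P^n$ which break up into $a$ hyperplanes. We prove that $X$ is $b$-normal for all $b\ge 20\,n\,a^{5/3}$, and deduce a bound of the same size for the Castelnuovo regularity of its ideal. Equivalently, in this range the Foulkes--Howe map
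$\mathrm{Sym}^b(\mathrm{Sym}^a\,\CC^{n+1})\ra\mathrm{Sym}^a(\mathrm{Sym}^b\,\CC^{n+1})$
is surjective. This improves the known quadratic bound by a power of $a$ in all dimensions up to $a^{1/3-\epsilon}$. The proof combines the geometry of binary forms with a factorization theorem for multisymmetric polynomials.}

\vspace{5mm}

\mbox{\small AMS subject classification (2020): 05E05, 13A50, 13D02, 14C05.}

\bigskip

\section{Introduction}
Let $V$ be a complex vector space of dimension $n+1$, with $n\ge1$. The forms of degree $a$ on $V$ which are products of linear factors make up the Chow variety
\[ X=X_{(n,a)}\subseteq \P^N,\qquad N=\tbinom{n+a}{a}-1 . \]
Brill found equations of degree $a+1$ which define it as a set (see \cite[Ch.~4]{GKZ}). Its ideal and its Hilbert function are unknown in general. Both are governed by the restriction of degree $b$ hypersurfaces to $X$, which is the {\sl Foulkes--Howe map}
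\[ \alpha_b:\ \mathrm{Sym}^b(\mathrm{Sym}^a\,V)\lra \mathrm{Sym}^a(\mathrm{Sym}^b\,V),\qquad
\ell_1^{\,a}\cdots \ell_b^{\,a}\longmapsto(\ell_1\cdots\ell_b)^a . \]
Put
\[ m_0=\lceil\, 20\,n\,a^{5/3}\rceil . \]
We will prove the following.

\begin{Theorem}\label{main}\sl
\begin{enumerate}
\item[(i)] The ideal $I_X$ is $(m_0+1)$-regular. In particular it is generated in degrees $\le m_0+1$.
\item[(ii)] The map $\alpha_b$ is surjective for every $b\ge m_0$.
\end{enumerate}
\end{Theorem}

The substance lies in part (ii). Foulkes \cite{Foulkes} conjectured that the target of $\alpha_b$ is a subrepresentation of its source whenever $b\ge a$, and Howe \cite{Howe} suggested that $\alpha_b$ might be onto in this range. The latter statement fails for $a=b=5$ and $a=b=6$ (see \cite{MN,CIM}). Brion proved surjectivity for large $b$ in \cite{Brion1}, and gave a very large effective bound in \cite{Brion2}. To find the degree from which $\alpha_b$ is onto, for given $a$ and $n$, is an open problem \cite[\S 2]{RSW}. The best earlier bound known to us is the recent
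\[ b\ge a(a-1) \]
of \cite{OpenAI}, which holds in all dimensions. Our bound is smaller as soon as $a\ge(21n)^3$. Its exponent does not depend on $n$, and the dimension enters only as a linear factor.

By duality, a failure of (ii) gives an equation of degree $a$ for the products of $b$ linear forms. We show that such an equation can be traded for one which vanishes to high order on the products of a comparable number of linear forms. We then show that this order is too high for its degree. The second step rests on a combinatorial fact which may be useful elsewhere. Every multisymmetric polynomial in $a$ points of $\CC^n$ is a sum of products of $n$ factors, each of which has degree $O(a^{3/2})$ in all coordinates but one (Lemma \ref{lemma.B}).

\begin{Remark}\rm
Abdesselam and Chipalkatti \cite{AC1,AC2} studied normality and regularity for the locus of forms $(L_1L_2)^e$, as a first case of the loci $\prod L_i^{\lambda_i}$ modelled on Brill's. Binary forms with equal multiplicities are treated in \cite{RSWY}. The present paper concerns Brill's locus itself, with any number of factors and variables.

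We do not determine the true threshold, which may well be linear in $a$, and we do not prove Foulkes' conjecture. For $n\ge a^{1/3}$ the bound of \cite{OpenAI} remains the better one.
\end{Remark}

\subsection{Preliminaries}
We work over $\CC$, and write $S_kE$ for $\mathrm{Sym}^k\,E$ and $S_k$ for $S_kV$. An element of $S_k$ is {\sl split} if it is a product of elements of $V$. A {\sl pencil} is a two-dimensional subspace $P\subseteq V$. Every element of $S_kP$ is split.

Identify $S_a(S_b)$ with the space $B_b$ of symmetric tensors in $S_b^{\otimes a}$. The tensor factors will be called {\sl slots}. Slotwise multiplication makes $B=\bigoplus B_b$ a graded ring, and $\alpha_b$ is the multiplication map $S_b(B_1)\ra B_b$. Since $B_1$ is spanned by the tensors $\ell^{\otimes a}$, the image of $\alpha_b$ is
\begin{equation}\label{image}
A_b=\mathrm{span}\,\{Q^{\otimes a}: Q\in S_b\text{ split}\}.
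\end{equation}
The subring $A=\bigoplus A_b$ is the homogeneous coordinate ring of $X$. We use the same letters $A,B$ when the number of slots is smaller than $a$.

A {\sl multisymmetric polynomial} is an $\Sg_a$-invariant element of $\CC[x_1,\dots,x_n]^{\otimes a}$. Classically, the ring of these is generated by the elementary multisymmetric polynomials, and also by the power sums of degree $\le a$ (see \cite[Ch.~II.3]{Weyl}). Here a power sum is obtained by placing one monomial in each slot in turn and adding the results. It follows that $X\simeq(\P^n)^a/\Sg_a$ (see \cite[Ch.~4]{GKZ} or \cite[\S2]{RSW}). The cohomology of $\O_X(b)$ is therefore the invariant part of that of $\O(b,\dots,b)$, and the K\"unneth formula gives the following.

\begin{Corollary}\label{kunneth}\sl
We have $H^0(\O_X(b))=B_b$ for $b\ge0$, and $H^q(\O_X(b))=0$ for $q\ge1$, $b\ge -n$.
\end{Corollary}

Finally, $I_X$ is called $m$-regular if $H^q(\P^N,\I_X(m-q))=0$ for all $q\ge1$. It is then generated in degrees $\le m$ (see \cite[Lecture 14]{Mum}).

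\section{The Proof of Theorem \ref{main}}
Part (i) follows from part (ii). Indeed, let $m=m_0+1$ and use the sequence $0\ra\I_X\ra\O_{\P^N}\ra\O_X\ra0$. The group $H^1(\I_X(m-1))$ is the cokernel of $\alpha_{m_0}$. For $q\ge2$ the group $H^q(\I_X(m-q))$ is a quotient of $H^{q-1}(\O_X(m-q))$. This vanishes if $q-1>an=\dim X$. Otherwise $m-q\ge0$, and it vanishes by Corollary \ref{kunneth}.

For part (ii) we pass to the dual.

\begin{Definition}\sl
A form of type $(a,b)$ is a symmetric $a$-linear form $T$ on $S_b$. It is null if $T(Q,\dots,Q)=0$ for all split $Q$. It is $r$-null if the form
\[ T(g_1,\dots,g_j,-) \]
of type $(a-j,b)$ is null for all $0\le j\le\min(r,a)$ and all $g_i\in S_b$.
\end{Definition}

We also regard $T$ as a linear functional on $S_b^{\otimes a}$. A form with no slots is a constant, and is null only if it is zero. Hence a nonzero $r$-null form has $r<a$. Geometrically, $T$ is $r$-null when the polynomial $T(f,\dots,f)$ vanishes to order $>r$ along the split locus.

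By (\ref{image}), the null forms are the annihilator of $A_b$ in $B_b^*$. We must show that they are zero for $b\ge m_0$. This is clear if $n=1$, so {\sl assume from now on that $n\ge2$}.

\begin{Proposition}\label{prop.up}\sl
Assume $\beta\ge3\,n\,a^{3/2}$. If there is a nonzero $r$-null form of type $(a,\beta)$, then there is a nonzero $(r+1)$-null form of type $(a,\beta-2a)$.
\end{Proposition}

\begin{Proposition}\label{prop.down}\sl
Let $s$ be an integer with $10\le 2s<a$, and let $k=\lceil a^2/s\rceil$. Assume that $\beta\ge10\,n\,a^{3/2}$ and
\begin{equation}\label{numerical}
\frac{2na}{\beta}\Big(nk+\frac{25\,n^2a^3}{\beta}\Big)\le s .
\end{equation}
Then every $2s$-null form of type $(a,\beta)$ is zero.
\end{Proposition}

These will be proved in sections \ref{null} and \ref{lemmata}. Let us deduce (ii) from them. Suppose that $b\ge20\,n\,a^{5/3}$, and that there is a nonzero null form of type $(a,b)$. Put
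\[ s=\lfloor b/(8a)\rfloor\ge5,\qquad \beta=b-4as\ge b/2\ge10\,n\,a^{3/2}. \]
Applying Proposition \ref{prop.up} altogether $2s$ times, we get a nonzero $2s$-null form of type $(a,\beta)$. In particular $a>2s\ge10$.

Hence $b\ge40\,a^{5/3}\ge72\,a$, which gives $s\ge b/(9a)$. As $a^2/s>20$, we also have
\[ k\le\frac{21}{20}\cdot\frac{a^2}{s}\le\frac{10\,a^3}{b}. \]
Since $n\ge2$ and $b^3\ge8000\,n^3a^5$, the left side of (\ref{numerical}) is at most
\[ \frac{4na}{b}\cdot\frac{10\,na^3+50\,n^2a^3}{b}\le\frac{220\,n^3a^4}{b^2}\le\frac{220}{8000}\cdot\frac ba<s . \]
This contradicts Proposition \ref{prop.down}. \qed

\medskip

Before turning to the two propositions, we record some consequences.

\begin{Corollary}\label{cor}\sl
Let $b\ge20\,n\,a^{5/3}$.
\begin{enumerate}
\item[(i)] The $GL(V)$-module $S_a(S_b)$ embeds in $S_b(S_a)$, and the character of the degree $b$ part of the ideal of $X_{(n,a)}$ is
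\[ [(I_X)_b]=[S_b(S_a)]-[S_a(S_b)] . \]
\item[(ii)] The variety $X_{(n,b)}$ lies on no hypersurface of degree $a$.
\end{enumerate}
\end{Corollary}
\demo The first part follows from $(I_X)_b=\ker\alpha_b$ and complete reducibility. The second says that there is no nonzero null form of type $(a,b)$, with $V^*$ in place of $V$. \qed

\section{Examples}
\subsection{Unions of lines}
Take $n=2$. The Foulkes--Howe map for ternary forms is onto for $b\ge40\,a^{5/3}$. Dually, let $\delta(b)$ be the least degree of a nonzero polynomial in the coefficients of a plane curve of order $b\ge2$ which vanishes on all unions of lines. Then
\[ (b/40)^{3/5}<\delta(b)\le b+1 . \]
The upper bound is Brill's. The quadratic bound of \cite{OpenAI} gives a lower bound of order $b^{1/2}$.

\subsection{Growing dimension}
Let $\dim V\le a^{\gamma}$ with $\gamma<1/3$. Then $\alpha_b$ is onto for $b\ge20\,a^{5/3+\gamma}$, which is still subquadratic. Since $\alpha_b$ is functorial in $V$, one can also state the result without mention of dimension. If a Schur module $S_\lambda$ occurs in the cokernel of $\alpha_b$, for any $V$, then $\lambda$ has more than $b/(20\,a^{5/3})$ parts.

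\section{Null forms}\label{null}
In this section we reduce Propositions \ref{prop.up} and \ref{prop.down} to two statements about the ring $B$.

Given a decomposition $V=P\oplus Y$ with $P$ a pencil, give $P$ degree $0$ and $Y$ degree $1$. The induced gradings on $S_b$ and $S_b^{\otimes a}$ will be called the {\sl $Y$-degree}. On $S_b^{\otimes a}$ it is the total over all slots.

\begin{Lemma}\label{lemma.A}\sl
Every element of $B_b$ of $Y$-degree at most $b-a$ lies in $A_b$.
\end{Lemma}

\begin{Lemma}\label{lemma.B}\sl
Every multisymmetric polynomial in $a$ slots is a sum of products $\omega_1\cdots\omega_n$ of multisymmetric polynomials, where the total degree of $\omega_i$ in the variables other than $x_i$ is at most $4a^{3/2}+2a$.
\end{Lemma}

Both are proved in section \ref{lemmata}. For a form $T$ of type $(a,b)$ and $F\in S_m$, define a form of type $(a,b-m)$ by
\[ T_F(f_1,\dots,f_a)=T(Ff_1,\dots,Ff_a). \]
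If $T$ is null and $F$ is split, then $T_F$ is null.

\subsection{Polarization}
The next two lemmata are known (see section \ref{history}), but their proofs are short. Let $E$ be a finite-dimensional vector space.

\begin{Lemma}\label{sl2}\sl
Let $G:E\ra(S_qE)^*$ be a polynomial map of degree $<q$. If $G(\ell)(\ell h)=0$ for all $\ell\in E$ and $h\in S_{q-1}E$, then $G=0$.
\end{Lemma}
\demo We may assume that $G$ is homogeneous of degree $d<q$. The polarization operators $\ell\cdot\partial_z$ and $z\cdot\partial_\ell$ generate a locally finite action of $\mathfrak{sl}_2$ on the polynomials in $(\ell,z)\in E\times E$. The polynomial $G(\ell)(z^q)$ is killed by the raising operator $\ell\cdot\partial_z$, and has weight $d-q<0$. Hence it is zero. \qed

\begin{Lemma}\label{factor}\sl
Let $L$ be a nonzero multilinear form on $S_{a+m}E$ with at most $a$ slots. Then there is a split $Q\in S_mE$ such that $L(Q\,\cdot\,,\dots,Q\,\cdot\,)$ is nonzero on $S_aE$.
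\end{Lemma}
\demo By induction it suffices to extract one linear factor, assuming $m\ge1$. Suppose that $L(\ell h_1,\dots,\ell h_c)=0$ for all $\ell$ and $h_i$, where $c\le a$. The first $c-1$ slots together have degree less than $a$ in $\ell$. So by Lemma \ref{sl2} the identity remains true with an arbitrary element in the last slot. Repeating this for the other slots gives $L=0$. \qed

\subsection{Averaging}
Let $\Delta_\beta$ be the set of exponent vectors $\mu=(\mu_0,\dots,\mu_n)$ of monomials of degree $\beta$, with the uniform probability.

\begin{Lemma}\label{average}\sl
Let $T\ne0$ be a form of type $(a,\beta)$, and let $Z\subseteq\Delta_\beta$ have probability $p$. Then there is a basis $x_0,\dots,x_n$ of $V$ such that $T$ is nonzero on some $a$-tuple of monomials of which at most $ap$ have exponents in $Z$.
\end{Lemma}
\demo Fix a Hermitian metric on $V$. Up to a scalar, $T$ is the inner product with a unit vector $\tau\in S_\beta^{\otimes a}$. For an orthonormal basis $x$ of $V$ the monomials are orthogonal. Let $\Pi_x$ be the orthogonal projection of $S_\beta$ onto the span of those with exponents in $Z$.

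The average of $\Pi_x$ over all $x$ commutes with the unitary group. By Schur's lemma and a comparison of traces, it equals $p\cdot\mathrm{Id}$. Let $\Pi_x^{(j)}$ denote $\Pi_x$ acting in the $j$-th slot. Then for some $x$ we have
\[ \sum_{j=1}^a\langle\Pi_x^{(j)}\tau,\tau\rangle\le ap . \]
The left side is a weighted mean, over the tuples of monomials which occur in $\tau$, of the number of entries with exponents in $Z$. \qed

\smallskip

We will need the following estimates, valid for all $j,j'\ge0$:
\begin{equation}\label{prob}
\begin{aligned}
\Pr(\mu_0=j)&\le\tbinom{\beta+n-1}{n-1}\big/\tbinom{\beta+n}{n}\le n/\beta,\\
\Pr(\mu_0=j,\ \mu_1=j')&\le\tbinom{\beta+n-2}{n-2}\big/\tbinom{\beta+n}{n}\le (n/\beta)^2 .
\end{aligned}
\end{equation}

\subsection{Proof of Proposition \ref{prop.up}}
Let $T\neq 0$ be $r$-null of type $(a,\beta)$. By (\ref{prob}), the set $Z=\{\mu_0+\mu_1<3a\}$ has probability at most $6a^2n^2/\beta^2<1/a$. By Lemma \ref{average} there is a pencil $P$ such that $T$ is nonzero on a tuple whose entries all have a factor in $S_{3a}P$. Fix the cofactors and apply Lemma \ref{factor} with $E=P$. This gives
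\[ F\in S_{2a}P\quad\text{such that}\quad T_F\ne0 . \]
We will show that $T_F$ is $(r+1)$-null. It is null, and we have
\[ T_F(g_1,\dots,g_j,-)=U_F(g_j,-),\quad\text{where}\quad U=T(Fg_1,\dots,Fg_{j-1},-). \]
So it is enough to prove the following: {\sl if $U$ is null of type $(c,\beta)$ with $1\le c\le a$, then $U_F(g,-)$ is null for all $g$.}

Write $F=F'F''$ with both factors in $S_aP$, and choose a complement $Y$ to $P$. For $h\in S_a$, the symmetrization of $F'h\otimes F^{\otimes(c-1)}$ has $Y$-degree at most $a\le2a-c$. By Lemma \ref{lemma.A} it lies in $A_{2a}$. Let $q=\beta-2a$ and $Q=\ell_1\cdots\ell_q$. Multiplying by $Q^{\otimes c}$ and applying $U$, we get the case $i=0$ of the identity
\begin{equation}\label{free}
U(F'h\,\ell_{i+1}\cdots\ell_q,\,FQ,\dots,FQ)=0\qquad(h\in S_{a+i},\ \ell_1,\dots,\ell_q\in V).
\end{equation}
The last $c-1$ slots have degree $c-1<a+i+1$ in $\ell_{i+1}$. Hence Lemma \ref{sl2} carries (\ref{free}) from $i$ to $i+1$. For $i=q$ and $h=F''g$ it says that $U_F(g,Q,\dots,Q)=0$. \qed

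\subsection{Proof of Proposition \ref{prop.down}}
Suppose that $T\ne0$ is $2s$-null of type $(a,\beta)$. Put
\[ m=\lfloor4a^{3/2}+2a\rfloor,\qquad v=m+a,\qquad M=nk-a . \]
Since $a>2s\ge 10$, we have $k\ge a$ and $v\le5a^{3/2}$. In particular $\beta-nv\ge\beta/2$.

\smallskip

{\sl Step 1: choice of coordinates.}
For $\mu\in\Delta_\beta$ let
\[ \theta(\mu)=M+\sum_{i=1}^n\max(v-\mu_i,0), \]
and call $\mu$ {\sl bad} if $\mu_0<\theta(\mu)$. By (\ref{prob}), the expected value of $\theta$ is at most
\[ M+n\cdot\frac n\beta\cdot\frac{v(v+1)}2\le nk+\frac{25\,n^2a^3}{\beta}. \]

Now condition on the numbers $\min(\mu_i,v)$ for $1\le i\le n$, which determine $\theta$. Then $\mu_0$, together with the $\mu_i-v$ for which $\mu_i\ge v$, is a uniformly random exponent vector. It has at most $n+1$ entries, and a fixed sum $\ge\beta-nv$. As in (\ref{prob}), the conditional probability that $\mu_0<\theta$ is at most $n\theta/(\beta-nv)\le 2n\theta/\beta$. (If $\mu_0$ is the only entry, then either this probability is zero or the bound exceeds one.)

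Taking expectations and using (\ref{numerical}), we see that the probability $p$ of being bad satisfies $ap\le s$. By Lemma \ref{average}, in a suitable basis $T$ is nonzero on a tuple of monomials with at most $s$ bad entries. Fix these entries. There remains an $s$-null form $T'$ with $c\ge a-s$ slots, which is nonzero on a tuple of monomials none of which is bad.

\smallskip

{\sl Step 2: extraction of binary factors.}
Let $P_i=\langle x_0,x_i\rangle$. A monomial which is not bad is divisible by $x_0^MG_1\cdots G_n$, where
\[ G_i=x_i^{\min(\mu_i,v)}\,x_0^{\max(v-\mu_i,0)}\in S_{m+a}P_i . \]
Apply Lemma \ref{factor} to these factors for $i=1,\dots,n$ in turn, each time holding the other factors fixed. We get $F_i\in S_mP_i$ such that, with $F=F_1\cdots F_n$, the form $T'_F$ is nonzero on $x_0^MS_{\beta-M-nm}$. Here $\beta-M-nm\ge na$. One more application, with $E=V$, gives a split $Q$ such that
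\[ U=T'_{FQ} \]
is of type $(c,nk)$ and is nonzero on $x_0^MS_a$.

The form $U$ has the following property.
\begin{itemize}
\item[$(*)$] {\sl Let $j\le s$ and $g_1,\dots,g_j\in S_{nk}$. Let $\omega_1,\dots,\omega_n\in B_k$ have $c-j$ slots, and let $\omega_i$ have degree $\le m$ in the variables other than $x_0,x_i$. Then $U(g_1,\dots,g_j,-)$ vanishes on $\omega_1\cdots\omega_n$.}
\end{itemize}
Indeed, $k\ge a$, so Lemma \ref{lemma.A} for the pencil $P_i$ shows that $F_i^{\otimes(c-j)}\,\omega_i\in A_{m+k}$. Hence $(FQ)^{\otimes(c-j)}\,\omega_1\cdots\omega_n$ lies in $A_\beta$. It is therefore killed by the null form $T'(FQg_1,\dots,FQg_j,-)$.

\smallskip

{\sl Step 3: truncation.}
The {\sl height} of a monomial is its degree in $x_1,\dots,x_n$, and the {\sl weight} of a tuple of monomials is the sum of their heights. By Step 2, $U$ is nonzero on a tuple of some weight $w\le a^2$. Let $U_w$ be the form which agrees with $U$ on tuples of weight $w$, and vanishes on all others. It also satisfies $(*)$, because that property can be tested on homogeneous $g_i$ and $\omega_i$.

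Among the tuples of monomials on which $U_w$ is nonzero, choose one with the largest number $j$ of entries of height $>k$. Then $j\le a^2/k\le s$. Call these entries $g_1,\dots,g_j$, and let
\[ U'=U_w(g_1,\dots,g_j,-). \]
This is a nonzero form with $c-j\ge a-2s>0$ slots. By the maximality of $j$, it vanishes on every tuple of monomials with an entry of height $>k$.

Set $x_0=1$, so that each $B_q$ becomes the space of multisymmetric polynomials of degree $\le q$ in every slot. Choose $\omega\in B_{nk}$ with $U'(\omega)\ne0$, and write $\omega=\sum\omega_1\cdots\omega_n$ as in Lemma \ref{lemma.B}. Let $\bar\omega_i\in B_k$ be obtained from $\omega_i$ by deleting all terms with a slot of height $>k$. Such terms span an ideal. Therefore
\[ \omega-\sum\bar\omega_1\cdots\bar\omega_n\in B_{nk} \]
consists of such terms only, and is killed by $U'$. Each product $\bar\omega_1\cdots\bar\omega_n$ is killed by $U'$ because of $(*)$. Thus $U'(\omega)=0$, a contradiction. \qed

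\medskip

It remains to prove Lemmata \ref{lemma.A} and \ref{lemma.B}.

\section{Binary forms and multisymmetric polynomials}\label{lemmata}

\subsection{A spanning property}
One case of Lemma \ref{lemma.A} needs the following statement. It is an instance of the vanishing theorem for Koszul modules in \cite[Theorem 1.3]{AFPRW}. We include a proof in the form that we use.

\begin{Lemma}\label{koszul}\sl
Let $P$ be a pencil, and $b\ge\max(a,2)$. The tensors
\[ G\otimes(t^2G)^{\otimes(a-1)},\qquad t\in P,\quad G\in S_{b-2}P, \]
span $S_{b-2}P\otimes S_{a-1}(S_bP)$.
\end{Lemma}
\demo Identify $P$ with $H^0(\P^1,\O(1))$, and the $a$-th symmetric product of $\P^1$ with $\P^a$. Let $\pi:\P^1\times\P^{a-1}\ra\P^a$ be addition of divisors, so that $\pi^*\O(1)=\O(1,1)$. Put $\E=\pi_*\O(0,2)$. The space in the statement is $H^0(\E(b-2))$.

Let $K\subseteq H^0(\E)$ be spanned by the sections $1\otimes(t^2)^{\otimes(a-1)}$. The tensors $G^{\otimes a}$ span $H^0(\O_{\P^a}(b-2))$, so we must show the surjectivity of
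\begin{equation}\label{mult}
K\otimes H^0(\O(b-2))\lra H^0(\E(b-2)).
\end{equation}

The source of $\pi$ is a divisor of bidegree $(a,1)$ in $\P^1\times\P^a$, and $\O(0,2)$ is the restriction of $\O(-2,2)$ to it. Pushing forward its resolution gives
\[ 0\ra\E\ra\O(1)^{a+1}\ra\O(2)\ra0 . \]
Thus $\E$ has rank $a$ and determinant $\O(a-1)$. Moreover, each $S_i\E^*$ has a resolution $0\ra\O(-i-1)^{\oplus}\ra\O(-i)^{\oplus}\ra S_i\E^*\ra0$, whence
\begin{equation}\label{vanish}
H^{i+1}(S_i\E^*(j))=0\qquad(i\ge0,\ j\ge-1).
\end{equation}

The fibre of $\E$ at a divisor $D$ is $H^0(\O_D(-2))$, up to a one-dimensional factor. If $t$ has no zero on $D$, then the section attached to $t$ takes there a value which is a nonzero multiple of $t^{-2}|_D$. Choose an affine coordinate $x$ around $D$, and take $t=1+\epsilon x$. The Taylor coefficients of $t^{-2}$ in $\epsilon$ are nonzero multiples of $1,x,x^2,\dots$, and they span the fibre.

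Hence $K\otimes\O\ra\E$ is surjective. Its Buchsbaum--Rim complex \cite[\S A2.6]{Eis} is then exact, and resolves the kernel by the bundles
\[ \wedge^{a+1+i}K\otimes S_i\E^*(1-a),\qquad i\ge0 . \]
Since $(b-2)+(1-a)\ge-1$, it follows from (\ref{vanish}) that the kernel, twisted by $b-2$, has no $H^1$. So (\ref{mult}) is onto. \qed

\subsection{Proof of Lemma \ref{lemma.A}}
Let $x_0,x_1$ be a basis of $P$, and let $\partial_0,\partial_1$ be the corresponding partial derivatives, which kill $Y$. Say that a form has $Y$-degree $J$ if it vanishes on all homogeneous tensors whose $Y$-degree is different from $J$.

\begin{Lemma}\label{rigid}\sl
Let $T$ be a form of type $(a,b)$ and $Y$-degree $J$, with $1\le J\le b-a$. Suppose that for all $t\in P$, $y\in Y$ and $\nu\in\{0,1\}$,
\begin{gather}
T_{t+y}=T_t, \label{inv1}\\
\sum_{i=1}^aT(f_1,\dots,y\,\partial_\nu f_i,\dots,f_a)=0 . \label{inv2}
\end{gather}
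Then $T=0$.
\end{Lemma}
\demo We use induction on $a$, the case $a=0$ being trivial. Suppose that $T\ne0$. Let $h$ be the largest integer such that $T(\varphi,-)\neq0$ for some homogeneous $\varphi\in S_b$ of $Y$-degree $h$. Then $1\le h\le J$.

We first show that $h=J$. For $\varphi$ of $Y$-degree $h$, the form $T(\varphi,-)$ satisfies (\ref{inv2}), because $y\,\partial_\nu\varphi$ has $Y$-degree $h+1$. To see that it satisfies (\ref{inv1}), fix $\eta\in S_hY$, $y\in Y$ and $g_2,\dots,g_a\in S_{b-1}$. For $t\in P$ and $\psi\in S_{b-h}P$, put
\[ \Phi(t)(\psi)=T(\eta\psi,(t+y)g_2,\dots,(t+y)g_a)-T(\eta\psi,tg_2,\dots,tg_a). \]
Let $\psi=t\chi$. By the maximality of $h$, we may replace $\eta t\chi$ by $\eta(t+y)\chi$ in the first term. So $\Phi(t)(t\chi)=0$ by (\ref{inv1}). The degree of $\Phi$ in $t$ is less than $a\le b-h$, and Lemma \ref{sl2} gives $\Phi=0$.

Thus $T(\varphi,-)$ satisfies both conditions and has $Y$-degree $J-h$. By induction it can be nonzero only if $h=J$. It follows that for some $y\in Y$, $G\in S_{b-h}P$ and $F=t_1\cdots t_b\in S_bP$, the number
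\[ \Theta(G,F)=T(y^hG,F,\dots,F) \]
is nonzero. (The powers $y^h$ span $S_hY$.)

Evaluate (\ref{inv1}), for $t_j$ and $\epsilon y$, on $(y^{h-1}G,F/t_j,\dots,F/t_j)$. The coefficient of $\epsilon$ gives
\begin{equation}\label{euler1}
\Theta(G,F)+(a-1)\,T(t_jy^{h-1}G,\,yF/t_j,\,F,\dots,F)=0 .
\end{equation}
Next evaluate (\ref{inv2}) on $(x_\nu y^{h-1}G,F,\dots,F)$, and sum over $\nu$. We have
\[ \sum_\nu\partial_\nu(x_\nu G)=(b-h+2)\,G,\qquad \sum_\nu x_\nu\otimes\partial_\nu F=\sum_{j=1}^bt_j\otimes F/t_j , \]
and therefore
\begin{equation}\label{euler2}
(b-h+2)\,\Theta(G,F)+(a-1)\sum_{j=1}^bT(t_jy^{h-1}G,\,yF/t_j,\,F,\dots,F)=0 .
\end{equation}
Subtracting the $b$ equations (\ref{euler1}) from (\ref{euler2}) leaves $(2-h)\,\Theta(G,F)=0$. Hence $h=J=2$.

Finally, two applications of (\ref{inv1}) give $T_{(t+y)(t-y)}=T_{t^2}$. Evaluate this on $(G,\dots,G)$, for any $G\in S_{b-2}P$. Only terms of $Y$-degree $2$ contribute, so $\Theta(G,t^2G)=0$. By Lemma \ref{koszul}, $\Theta$ vanishes identically, which is a contradiction. \qed

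\smallskip

We can now prove Lemma \ref{lemma.A}. The space of null forms of type $(a,b)$ is stable under $GL(V)$, so it is graded by $Y$-degree. We must show that it is zero in $Y$-degrees $\le b-a$. We use induction on $b$, there being nothing to prove for $b<a$.

Let $T$ be a nonzero null form of the least possible $Y$-degree $J$, and suppose that $J\le b-a$. Since all elements of $S_bP$ are split, $J\ge1$. The left side of (\ref{inv2}) is obtained from $T$ by the action of an element of $\mathfrak{gl}(V)$. It is thus a null form of $Y$-degree $J-1$, hence zero.

For $i\ge1$, the coefficient of $\epsilon^i$ in $T_{t+\epsilon y}$ is a null form of type $(a,b-1)$ and $Y$-degree $J-i\le b-1-a$. It is zero by induction, so (\ref{inv1}) holds. This contradicts Lemma \ref{rigid}. \qed

\subsection{Proof of Lemma \ref{lemma.B}}
Let $\Gamma$ be the ring of multisymmetric polynomials in $a$ slots. Single out one of the $n$ variables and call it $x$, and write $y$ for the collection of the others. Let $\Gamma_h\subseteq\Gamma$ consist of the polynomials of degree $\le h$ in $x$ in each slot.

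\begin{Lemma}\label{step}\sl
For $h\ge1$, the space $\Gamma_h$ is spanned by products $\omega u$, where $u\in\Gamma_{h-1}$ and $\omega\in\Gamma_1$ has total degree at most $4a^2/h^2$ in $y$.
\end{Lemma}
\demo Let $R=\CC[y]^{\otimes a}$. For a sequence $e=(e_1\ge\dots\ge e_a\ge0)$, let $\Sg_e\subseteq\Sg_a$ be its stabilizer and $R_e=R^{\Sg_e}$. For $c\in R_e$, write
\[ [e,c]=\sum_{\sigma\in\Sg_a/\Sg_e}\sigma\big((x^{e_1}\otimes\dots\otimes x^{e_a})\,c\big). \]
The elements $[e,c]$ with $e_1\le h$ span $\Gamma_h$. We treat them by induction on $\|e\|^2=\sum e_i^2$.

Let $d_l$ be the number of entries of $e$ equal to $l$, and call these slots the $l$-th block. Since $\sum_{l=1}^h(d_l+d_{l-1})\le2a$, we can choose $1\le l\le h$ with
\[ D=d_l+d_{l-1}\le2a/h . \]
Let $q$ be the number of entries $\ge l$, and put
\[ f=(1^q,0^{a-q}),\qquad e'=e-f . \]
The sequence $e'$ is weakly decreasing with entries $\le h-1$. Its blocks are those of $e$, except that the blocks $l$ and $l-1$ have merged. In particular $R_{e'}\subseteq R_e$.

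Let $L\subseteq R_f\cap R_e$ be the ring of multisymmetric polynomials in $y$ in the first $q$ slots. For $c\in L$ and $c'\in R_{e'}$, we claim that
\begin{equation}\label{leading}
[f,c]\cdot[e',c']=[e,cc']+\big(\text{terms $[e'',c'']$ with $\|e''\|<\|e\|$}\big).
\end{equation}
Indeed, an $x$-exponent in the product arises by adding $1$ to $q$ entries of a permutation of $e'$. Its norm is largest exactly when these are $q$ largest entries, and it is then a permutation of $e$. In that case the increased entries are those which end up $\ge l$. So the exponent $e$ arises only as $f+e'$, which proves (\ref{leading}).

All terms of (\ref{leading}) lie in $\Gamma_h$. It therefore suffices to show that {\sl $R_e$ is generated as an $R_{e'}$-module by elements of $L$ of degree $\le D^2$.} Let $C$ be the quotient of $R_e$ by the ideal generated by the elements of positive degree in $R_{e'}$. By the graded Nakayama lemma, we need to see that $L$ maps onto $C$, and that $C$ vanishes in degrees $>D^2$.

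The ring $R_e$ is generated by the power sums over the individual blocks. In $C$, these vanish for all blocks other than $l$ and $l-1$, and the power sums over these two blocks are negatives of each other. Hence $C$ is generated by the power sums over the $l$-th block. Each of them agrees in $C$ with the corresponding power sum over the first $q$ slots. So $L$ maps onto $C$.

The blocks other than $l$ and $l-1$ contribute nothing to $C$. By averaging, $C$ is therefore the ring of $\Sg_{d_l}\times\Sg_{d_{l-1}}$-invariants in $\CC[y]^{\otimes D}/\mathfrak a$, where $\mathfrak a$ is generated by the $\Sg_D$-invariants of positive degree. We may assume $D\ge1$. The $D$ copies of a linear form in $y$ have all their elementary symmetric functions in $\mathfrak a$. So the $D$-th power of each copy lies in $\mathfrak a$. These powers span the forms of degree $D$ in any one slot. Hence the quotient vanishes in degrees $>D(D-1)$. \qed

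\smallskip

Now let $H=\lceil2\sqrt a\,\rceil$. We have
\[ \sum_{h>H}\frac{4a^2}{h^2}\le\frac{4a^2}{H}\le2a^{3/2}. \]
By repeated use of Lemma \ref{step}, every element of $\Gamma$ is a sum of products $\omega u$, where $\omega$ has total degree $\le2a^{3/2}$ in $y$ and $u\in\Gamma_H$. Such a $u$ has total degree $\le aH$ in $x$.

The ring $\Gamma$ is multigraded by the total degrees in $x_1,\dots,x_n$. If the given element is multihomogeneous, then we can take $\omega$ and $u$ to be so, with product of the same multidegree. None of the $n$ degrees then increases in passing to $u$.

Apply this with $x=x_1$, then to the resulting $u$ with $x=x_2$, and so on. We find that $\Gamma$ is spanned by products
\[ \omega_1'\cdots\omega_n'\,u , \]
where $\omega_i'$ has degree $\le2a^{3/2}$ in the variables other than $x_i$, and $u$ has total degree $\le naH$.

We may take $u$ to be a product of power sums, each of degree $\le a$. Distribute these among $n$ groups, always adding the next one to a group of least degree. Each group ends with degree at most $aH+a\le2a^{3/2}+2a$. Let $\omega_i$ be the product of $\omega'_i$ and the $i$-th group. This proves Lemma \ref{lemma.B}, and with it Theorem \ref{main}. \qed

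\section{A note on terminology and history}\label{history}
The map $\alpha_b$ is also called the Hermite--Hadamard--Howe map. Hermite considered the binary case, and Hadamard identified the kernel with the ideal of $X$. Accounts of its history are in \cite{Landsberg,RSW}. The word `null' is only a convenience here, and does not refer to Hilbert's nullforms.

Several of our tools come from earlier work. The $\mathfrak{sl}_2$ argument of Lemmata \ref{sl2} and \ref{factor} underlies McKay's propagation theorem \cite{McKay}, as presented by Ikenmeyer \cite{Ikenmeyer}. Lemma \ref{factor} is also a form of the Dedekind--Mertens lemma on the content of a product. The formulation by symmetric multilinear forms, and the device of freeing one slot from a product of linear factors as in (\ref{free}), are taken from \cite{OpenAI}. Lemma \ref{koszul} is a case of the theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}. Lemma \ref{average} is a standard use of Schur orthogonality. The leading term formula (\ref{leading}) goes back to the usual proof of the fundamental theorem on symmetric functions, and is akin to the descent bases of Garsia and Stanton \cite{GS}.

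The argument departs from \cite{OpenAI} in two places. There a slot is freed at the cost of multiplying the others by a power $x^{a-1}$. A proportion of about $na/b$ of all monomials is not divisible by such a power. We multiply instead by an arbitrary binary form, as Lemma \ref{lemma.A} permits, and the corresponding proportion is of order $(na/b)^2$.

Secondly, in \cite{OpenAI} all the slots are freed in turn, and each uses up a number of linear factors of order $a$. At the threshold $b=m_0$ we free only about $5\,n\,a^{2/3}$ of them. The others are handled all at once by Lemma \ref{lemma.B}.

\end{document}
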